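\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\FP}{\mathrm{FP}_2}
\newcommand{\esupp}{\mathrm{esupp}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}_2}
\title{Morphisms to permutational wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\varphi : G \to A \wr_X B$ be a morphism from a group of type $\FP$ to an arbitrary permutational wreath product. We prove that either every countable group embeds in the image of $\ker(\varphi)$ in some quotient of $G$, or $\varphi(G)$ is determined by its coordinates on a subset of $X$ on which $G$ has finitely many orbits of pairs. In particular, a wreath product of finitely presented groups is either finitely presented or has only SQ-universal finitely presented covers. We also characterise the wreath products of finitely presented groups, over actions without finite orbits, all of whose finitely presented covers factor through acylindrically hyperbolic groups. This extends a theorem of Genevois and Tessera on standard wreath products and strengthens a theorem of Cornulier.
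\end{abstract}

\tableofcontents

\section{Introduction}

A finitely presented group that surjects onto a lamplighter group is much bigger than its quotient. Baumslag showed that it is large, i.e.\ that it virtually surjects onto the free group $\FF$ \cite[Theorem~IV.7]{Bau}, and Cornulier and Kar extended this to $A \wr B$ when $A$ has a non-trivial finite quotient and $B$ is infinite and residually finite \cite[Theorem~1.5]{CK}. Genevois and Tessera then considered arbitrary morphisms $\varphi : G \to A \wr B$ with $G$ finitely presented. If $\varphi(G)$ has an infinite projection on $B$ and meets $\bigoplus_B A$ non-trivially, they prove that $\ker(\varphi)$ contains $\FF$ and that $\varphi$ factors through an acylindrically hyperbolic quotient of $G$ \cite[Theorem~1.1]{GT}. In particular, $G$ is SQ-universal.

Less is known about the permutational wreath product $A \wr_X B := \bigoplus_X A \rtimes B$ associated to a $B$-set $X$. Say that $X$ is \emph{of finite type} if its point-stabilisers are finitely generated and $B$ has finitely many orbits on $X \times X$. For $A$ non-trivial and $X$ non-empty, Cornulier proved that $A \wr_X B$ is finitely presented if and only if $A,B$ are finitely presented and $X$ is of finite type \cite[Theorem~1.1]{Cor}. He also proved that, if $X$ is not of finite type, the kernel of any epimorphism from a finitely presented group onto $A \wr_X B$ contains $\FF$ \cite[Proposition~2.10]{Cor}. As far as we know, this is the best general result available. Largeness and acylindrical hyperbolicity both fail in this setting (Example~\ref{ex:T}).

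In this article, we show that SQ-universality survives, for all actions and without surjectivity, and we determine when acylindrical hyperbolicity does. We need three definitions.
\begin{itemize}
\item A normal subgroup $M \lhd G$ is \emph{SQ-universal in $G$} if every countable group embeds in $M/N$ for some $N \lhd G$ contained in $M$. In this case $M$ contains $\FF$ and $G$ is SQ-universal.
\item A group is \emph{of type $\FP$} if it is of type $\FP(R)$ for some non-zero commutative ring $R$. This is strictly weaker than being finitely presented \cite{BB}.
\item An \emph{approximation} of a $B$-set $X$ is a simplicial graph $\Gamma$ on which $B$ acts with finitely many orbits of vertices and edges and with finitely generated vertex-stabilisers, together with an equivariant map $p : V(\Gamma) \to X$ that is bijective on orbits and never identifies two adjacent vertices. A $B$-set with finitely many orbits is \emph{sparse} if each of its approximations has a finite set of at least two vertices that has finite pointwise stabiliser and is not contained in a join.
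\end{itemize}
Our main result is the following.

\begin{thm}\label{thm:Main}
Let $A,B$ be two groups, $X$ a $B$-set, $G$ a group of type $\FP$, and $\varphi : G \to A \wr_X B$ a morphism. Let $Q$ be the projection of $\varphi(G)$ on $B$, and let $Y \subset X$ be the union of the supports of the elements of $\varphi(G) \cap \bigoplus_X A$.
\begin{itemize}
\item[(i)] Either $\ker(\varphi)$ is SQ-universal in $G$, or there is a $Q$-invariant subset $Z \subset Y$ of finite type such that the map $\varphi(G) \to A \wr_Z Q$ erasing the coordinates outside $Z$ is injective.
\item[(ii)] If the $Q$-set $Y$ is not of finite type, then $G$ is SQ-universal.
\item[(iii)] If the $Q$-set $Y$ is sparse, then $\varphi$ factors through an acylindrically hyperbolic quotient of $G$.
\end{itemize}
\end{thm}

Under the assumptions of Genevois and Tessera recalled above, $Q$ is infinite and acts freely on $Y \neq \emptyset$. Then no non-empty invariant subset of $Y$ is of finite type. Moreover $Y$ is sparse, because its approximations are infinite locally finite graphs, and two vertices at distance at least three never lie in a join. So we recover their statement, with a weaker assumption on $G$ and a stronger conclusion on the kernel. The other half of their theorem, about cube complexes, is discussed below.

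\paragraph{Morphisms with small kernel.} Applied to an inclusion, Theorem~\ref{thm:Main} extends the description of the finitely presented subgroups of $A \wr B$ given in \cite[Corollary~1.2]{GT}.

\begin{cor}
Every subgroup of type $\FP$ in $A \wr_X B$ embeds in $A \wr_Z Q$ for some finitely generated $Q \leq B$ and some $Q$-invariant subset $Z \subset X$ of finite type. If $B$ is subgroup separable, or acts on $X$ with finite stabilisers, then such a subgroup virtually embeds in $A^n \times B$ for some $n$.
\end{cor}

\begin{proof}
The first assertion is Theorem~\ref{thm:Main}(i). For the second one, it suffices to see that $Z$ is finite. This is clear if stabilisers are finite. Otherwise, for $z \in Z$, the stabiliser $Q_z$ is finitely generated and has finitely many double cosets, so it lies in only finitely many subgroups of $Q$. Being separable, it has finite index.
\end{proof}

\paragraph{Morphisms with large image.} If $\varphi$ is surjective and $A$ is non-trivial, the only possible $Z$ in Theorem~\ref{thm:Main}(i) is $X$. Combined with Cornulier's criterion, this gives a complete alternative.

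\begin{cor}\label{cor:Cover}
Let $\varphi : G \twoheadrightarrow A \wr_X B$ be an epimorphism, with $A$ non-trivial and $X$ non-empty.
\begin{itemize}
\item If $G$ is of type $\FP$ and $A,B$ are finitely presented, then either $A \wr_X B$ is finitely presented or $\ker(\varphi)$ is SQ-universal in $G$.
\item If $G$ is finitely presented and $A,B$ are arbitrary, then either $\varphi$ factors through an epimorphism onto a finitely presented wreath product $A' \wr_X B'$, or $\ker(\varphi)$ is SQ-universal in $G$.
\end{itemize}
\end{cor}

\begin{proof}
The first item is immediate. For the second one, note that $A,B$ are finitely generated and that $X$ has finitely many orbits. Write $A$ and $B$ as direct limits of sequences of epimorphisms between finitely presented groups $A_n$ and $B_n$. Then $A \wr_X B$ is the direct limit of the finitely generated groups $A_n \wr_X B_n$, so $\varphi$ lifts to an epimorphism $\varphi_n : G \to A_n \wr_X B_n$ for some $n$ \cite[Lemma~3.1]{CK}. Apply the first item to $\varphi_n$, whose kernel lies in $\ker(\varphi)$.
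\end{proof}

For instance, $A \wr_X B$ has an amenable finitely presented cover only if it has one that is itself a wreath product over $X$.

\paragraph{Optimality.} The assumptions on $Y$ in Theorem~\ref{thm:Main} are the right ones. If $X$ is of finite type and $B$ is finitely presented and not SQ-universal, then $\ZZ/2\ZZ \wr_X B$ is finitely presented and not SQ-universal. For the third item, we prove the following converse.

\begin{prop}\label{prop:Sharp}
Let $A,B$ be finitely presented groups, with $A$ non-trivial, and let $X$ be a non-empty $B$-set with finitely many orbits, all infinite. Every epimorphism from a finitely presented group onto $A \wr_X B$ factors through an acylindrically hyperbolic quotient if and only if $X$ is sparse.
\end{prop}

\paragraph{Cube complexes.} The second item of \cite[Theorem~1.1]{GT} provides an action of a quotient of $G$ on a finite-dimensional CAT(0) cube complex. It is stated there that hyperplane-stabilisers virtually embed in finite powers of $A$, and hence that the quotient is multi-ended when $A$ is finite. This part of the statement has to be amended. Indeed, $\ZZ/2\ZZ \wr \mathrm{SL}_3(\ZZ)$ is a quotient of a finitely presented group with property (FA) \cite[Proposition~1.3]{CK}, and by Stallings' theorem no quotient of such a group is multi-ended. What is true is the following, which makes no difference when $\varphi$ is injective.

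\begin{prop}\label{prop:Cube}
Let $G$ be of type $\FP$, and let $\varphi : G \to A \wr B$ be a morphism whose image has an infinite projection on $B$ and is not conjugate into $B$. Then $\varphi$ factors through a quotient of $G$ acting with unbounded orbits on a finite-dimensional CAT(0) cube complex, in such a way that the \emph{image in $A \wr B$} of each hyperplane-stabiliser embeds in a finite power of $A$.
\end{prop}

\paragraph{About the proof.} As in \cite{Cor,CK,GT}, we lift $\varphi$ to a semidirect product $\Gamma A \rtimes B$, where $\Gamma A$ is a graph product. The passage from finite presentations to type $\FP$ is in the spirit of Bieri and Strebel \cite{BS}. For item (iii), we follow the quasi-median strategy of \cite{GT}. When there is no acting group, the condition involving joins is the one that characterises acylindrical hyperbolicity of irreducible infinite graph products in \cite{PR}.

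Items (i) and (ii) need another approach, since $G$ may have no acylindrically hyperbolic quotient at all. We find negative curvature in the stabiliser of a finite set of vertices, which usually has infinite index. We then transfer SQ-universality from this stabiliser to the whole group, by extending an argument of P.~M.~Neumann for finite-index subgroups \cite{Neu}.

\section{A few words about graph products and free products}

Given a simplicial graph $\Gamma$ and a group $A$, the \emph{graph product} $\Gamma A$ is the quotient of the free product of copies $A_v$ of $A$, $v \in V(\Gamma)$, by the relations $[A_u,A_v]=1$ for $u,v$ adjacent. We identify a set of vertices $\Lambda$ with the subgraph it induces. It is a \emph{join} if it can be partitioned into two non-empty sets such that every vertex of one is adjacent to every vertex of the other. We write $\langle \Lambda \rangle$ for the subgroup generated by the $A_v$ with $v \in \Lambda$, and $\rho_\Lambda : \Gamma A \to \langle \Lambda \rangle$ for the retraction killing the other vertex-groups. Every finitely generated subgroup lies in $\langle \Sigma \rangle$ for some finite $\Sigma$, and $\rho_\Lambda$ agrees with $\rho_{\Lambda \cap \Sigma}$ on $\langle \Sigma \rangle$.

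The \emph{essential support} $\esupp(F)$ of a finitely generated subgroup, or of an element, is the smallest $\Lambda$ such that $F$ is conjugate into $\langle \Lambda \rangle$. It exists and is finite \cite[Proposition~3.10]{AM}.

\begin{thm}[{\cite[Theorem~6.16]{MO}}]\label{thm:MO}
If the essential support of a finitely generated subgroup $F \leq \Gamma A$ has at least two vertices and is not a join, then $F$ contains an element with the same essential support.
\end{thm}

If a group $B$ acts on $\Gamma$, we can form $\Gamma A \rtimes B$. Denoting by $\bar g$ the projection on $B$ of an element $g$, we have
$$g \ker(\rho_\Lambda) g^{-1} = \ker(\rho_{\bar g \Lambda}) \quad \text{and} \quad \esupp(gwg^{-1}) = \bar g \cdot \esupp(w) \quad (w \in \Gamma A).$$

\paragraph{Negative curvature.} Let $\mathrm{QM}$ be the Cayley graph of $\Gamma A$ with respect to the union of the vertex-groups. The group $\Gamma A \rtimes B$ acts on it by $wb \cdot x = wbxb^{-1}$. We use the terminology of \cite[Section~2]{GT} and the following facts from \cite{Qm}. Each hyperplane $J$ is labelled by a vertex of $\Gamma$, and transverse hyperplanes have adjacent labels. The carrier $N(J)$ is connected and is crossed only by $J$ and by the hyperplanes transverse to $J$. Graphically reduced words label geodesics, and a geodesic crosses a hyperplane at most once. Finally, if two distinct non-transverse hyperplanes are \emph{strongly separated}, i.e.\ if no hyperplane is transverse to both, then a unique pair of vertices realises the distance between their carriers \cite[Corollary~2.16]{GM}.

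We also use the following criterion \cite[Proposition~2.5]{GT}, which is deduced from \cite{Gen}. Let a group act on $\mathrm{QM}$, and let $J,J'$ be strongly separated hyperplanes whose stabilisers have finite intersection. If some element $h$ satisfies $hJ^+ \subsetneq J'^+ \subsetneq J^+$ for some sectors $J^+,J'^+$ delimited by $J,J'$, then the group is acylindrically hyperbolic or virtually cyclic.

\begin{prop}\label{prop:Acyl}
Let $L \leq \Gamma A \rtimes B$ and $g \in L \cap \Gamma A$. Assume that $\Lambda := \esupp(g)$ has at least two vertices, is not contained in a join, and has finite pointwise stabiliser in $B$. Then $L$ is acylindrically hyperbolic or virtually cyclic.
\end{prop}

\begin{proof}
After conjugating $L$, we may represent $g$ by a graphically cyclically reduced word. No vertex of $\Lambda$ is adjacent to all the others, so the powers of this word are graphically reduced. They label a $\langle g \rangle$-invariant geodesic line $\ell$ through $1$. For each $v \in \Lambda$, fix an edge $e_v$ of $\ell$ labelled by $v$ between $1$ and $g$.

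Since $\Lambda$ is not a join, there is a periodic sequence $(v_i)_{i \in \ZZ}$, say of period $r$, that visits all of $\Lambda$ and whose consecutive terms are distinct and non-adjacent. Let $J_i$ be the hyperplane containing $g^i e_{v_i}$, and let $J_i^-,J_i^+$ be the sectors it delimits that contain the negative and positive ends of $\ell$. As $J_i$ and $J_{i+1}$ are not transverse, we have $N(J_{i+1}) \subset J_i^+$ and $N(J_i) \subset J_{i+1}^-$, hence $J_{i+1}^+ \subsetneq J_i^+$ and $J_i^- \subsetneq J_{i+1}^-$. So $J_i$ separates $J_0$ from $J_r$ for $0<i<r$, and $g^{2r}J_0^+ = J_{2r}^+ \subsetneq J_r^+ \subsetneq J_0^+$.

A hyperplane transverse to $J_0$ and $J_r$ would be transverse to all of $J_0, \ldots, J_r$. Its label would be adjacent to every vertex of $\Lambda$, placing $\Lambda$ in a join. So $J_0$ and $J_r$ are strongly separated.

It remains to check that $E := \mathrm{stab}(J_0) \cap \mathrm{stab}(J_r)$ is finite. This group permutes the finitely many hyperplanes separating $J_0$ and $J_r$, so a finite-index subgroup preserves each of $J_0,\ldots,J_r$. The projection of this subgroup on $B$ fixes $\Lambda$ pointwise, and so is finite. Moreover, $E \cap \Gamma A$ fixes the vertex of $N(J_0)$ closest to $N(J_r)$, and so is trivial.
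\end{proof}

\paragraph{Free products.} A free product acts on its Bass--Serre tree with trivial edge-stabilisers. Therefore a non-trivial subgroup either fixes a unique vertex, or is infinite virtually cyclic and preserves a unique line, or contains two hyperbolic elements with distinct axes. In the last case, we call it \emph{non-elementary}. A non-elementary subgroup contains $\FF$, and its centraliser is trivial because two distinct axes have bounded overlap. By the uniqueness in the first two cases, its non-trivial normal subgroups are again non-elementary.

\begin{lemma}\label{lem:Comm}
Let $\rho$ be a morphism from a group $K$ to a free product, with non-elementary image. Let $(K_i)$ be a family of normal subgroups of $K$, none contained in $\ker(\rho)$, such that each element of $K$ lies in all but finitely many $K_i$. Then $\rho\left(\bigcap_i K_i\right)$ is non-elementary.
\end{lemma}

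\begin{proof}
Among the elements outside $\ker(\rho)$, choose one, $k$, that misses as few $K_i$ as possible. Suppose that $k \notin K_i$. Since $\rho(K_i)$ has trivial centraliser, there is some $k' \in K_i$ with $\rho([k,k']) \neq 1$. But $[k,k']$ lies in $K_i$ and in every $K_j$ containing $k$, a contradiction. So $\rho(\bigcap_i K_i)$ is a non-trivial normal subgroup of $\rho(K)$.
\end{proof}

\begin{lemma}\label{lem:FreeSQ}
Let $D \lhd P \leq U_1 \ast U_2$. If $D$ is non-elementary, then it is SQ-universal in $P$.
\end{lemma}

\begin{proof}
We use Hull's small cancellation theorem \cite[Theorem~1.5]{Hull}, in the following form. Let $U$ be a group with a generating set $\mathcal{A}$ whose Cayley graph is hyperbolic, the action of $U$ being acylindrical. Let $D \leq U$ act non-elementarily and normalise no non-trivial finite subgroup. Then, for all $t_1, \ldots, t_m \in U$, there is a quotient map $\gamma$ defined on $U$ that is injective on $\mathcal{A} \cup \{1\}$ and satisfies $\gamma(t_i) \in \gamma(D)$ for all $i$.

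Every countable group embeds in a finitely generated group $T = \langle t_1, \ldots, t_m \rangle$. Take $U := U_1 \ast U_2 \ast T$ and $\mathcal{A} := U_1 \cup U_2 \cup T$. The Cayley graph is equivariantly quasi-isometric to the Bass--Serre tree, so it is hyperbolic and the action is acylindrical. A non-trivial finite subgroup fixes a unique vertex of the tree, so it is not normalised by $D$. We get a map $\gamma$ such that $T \simeq \gamma(T) \leq \gamma(D)$, and $D \cap \ker(\gamma)$ is normal in $P$.
\end{proof}

\section{Relative SQ-universality}

Being SQ-universal in a group passes to larger normal subgroups, and to preimages under epimorphisms. The next lemma shows that it can also be induced from a subgroup, under a finite support condition.

\begin{lemma}\label{lem:Induce}
Let $M \leq H \leq L$ be groups with $M \lhd L$, and let $\rho$ be a morphism defined on $H$. Assume that, for each $m \in M$, we have $\rho(g^{-1}mg)=1$ for all but finitely many cosets $gH \in L/H$. If $\rho(M)$ is SQ-universal in $\rho(H)$, then $M$ is SQ-universal in $L$.
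\end{lemma}

\begin{proof}
Every countable group embeds in a countable non-abelian simple group $S$ \cite[Section~IV.3]{LS}, so it suffices to consider such an $S$. By assumption, there is some $N \lhd H$ with $M \cap \ker(\rho) \leq N \leq M$ and $S \leq M/N$. By Zorn's lemma, we can enlarge $N$ until it is maximal, among the normal subgroups of $H$ contained in $M$, subject to this copy of $S$ still embedding in $M/N$. As $S$ is simple, we then have:
\begin{center}
($\ast$) \quad every non-trivial normal subgroup of $H/N$ contained in $M/N$ contains $S$.
\end{center}
Set $N' := \bigcap_{g \in L} gNg^{-1}$. We claim that $S$ embeds in $M/N'$. After dividing by $N'$, we may assume that $N'=1$. For $m \in M$, define
$$\sigma(m) := \{ gH \in L/H \mid m \notin gNg^{-1} \}.$$
This set is finite, it is non-empty if $m \neq 1$, and $\sigma(gmg^{-1}) = g\sigma(m)$ for all $g \in L$. Let $\Sigma$ be minimal for inclusion among the sets $\sigma(m)$, $m \neq 1$. Up to translating, it contains the coset $H$.

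For $\Sigma'$ in the $H$-orbit of $\Sigma$, consider $M_{\Sigma'} := \{ m \in M \mid \sigma(m) \subset \Sigma' \}$, a non-trivial normal subgroup of $M$. By minimality, its non-trivial elements satisfy $\sigma(m) = \Sigma'$. This has two consequences. First, $M_{\Sigma'}$ embeds in $M/N$, since $H \in \Sigma'$. Second, the subgroups $M_{\Sigma'}$ pairwise intersect trivially, and so commute.

Their images in $M/N$ generate a non-trivial normal subgroup $D$ of $H/N$, which contains $S$ by ($\ast$). The centre of $D$ is normal in $H/N$ and cannot contain $S$, so it is trivial. Hence $D$ is the direct sum of the images of the $M_{\Sigma'}$. The simple group $S$ projects injectively to one of the summands, which is isomorphic to a subgroup of $M$.
\end{proof}

In a graph product, the finite support condition is satisfied by the elements of ``Brunnian'' type: those that die under the retractions onto all the proper subsets of the translates of a given finite set.

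\begin{prop}\label{prop:Brunn}
Let $L \leq \Gamma A \rtimes B$, and let $M \leq \Gamma A$ be a normal subgroup of $L$ such that $\rho_v(M)=1$ for every vertex $v$. Assume that $\rho_{\Lambda_0}(M)$ contains $\FF$ for some subgraph $\Lambda_0$ that has no edge or has at most three vertices. Then $M$ is SQ-universal in $L$.
\end{prop}

\begin{proof}
We may assume that $L$ surjects onto $B$. A copy of $\FF$ in $\rho_{\Lambda_0}(M)$ lifts to a finitely generated subgroup of $M$, so $\Lambda_0$ can be taken finite. Let $\Lambda \subset \Lambda_0$ be minimal such that $\rho_\Lambda(M)$ contains $\FF$. It has at least two vertices. Let $\mathcal{X}$ be the set of the $B$-translates of the proper subsets of $\Lambda$. For $\Xi \in \mathcal{X}$, the group $\rho_\Xi(M)$ does not contain $\FF$. Define
$$M' := M \cap \bigcap_{\Xi \in \mathcal{X}} \ker(\rho_\Xi) \lhd L.$$

We first show that $\rho_\Lambda(M')$ contains $\FF$. Let $F \leq M$ be a free group of rank two on which $\rho_\Lambda$ is injective, and let $\Sigma$ be a finite set with $F \leq \langle \Sigma \rangle$. Since $\mathcal{X}$ is stable under taking subsets, $F \cap M'$ is the intersection of the finitely many subgroups $F \cap \ker(\rho_\Xi)$ with $\Xi \in \mathcal{X}$ and $\Xi \subset \Sigma$. These are non-trivial normal subgroups of $F$, so their intersection is a non-abelian free group.

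The group $\rho_\Lambda(M')$ is non-trivial but dies under every retraction onto a proper subset of $\Lambda$. So $\Lambda$ is not a join. Given our assumption on $\Lambda_0$, it follows that $\Lambda$ is disconnected. Thus $\langle \Lambda \rangle = \langle \Lambda_1 \rangle \ast \langle \Lambda_2 \rangle$ for a non-trivial partition of $\Lambda$. As $\rho_\Lambda(M')$ dies under both retractions, it acts freely on the Bass--Serre tree. As it contains $\FF$, it is non-elementary.

Let $H$ be the subgroup of the $g \in L$ such that $\bar g$ fixes $\Lambda$ pointwise. The formula $\rho(wb) := \rho_\Lambda(w)$ defines a morphism $\rho : H \to \langle \Lambda \rangle$, and $\rho(M')$ is SQ-universal in $\rho(H)$ by Lemma~\ref{lem:FreeSQ}.

Finally, let $m \in M'$, say $m \in \langle \Sigma' \rangle$ with $\Sigma'$ finite. If $\rho(g^{-1}mg) \neq 1$, then $\rho_{\bar g \Lambda \cap \Sigma'}(m) = \rho_{\bar g \Lambda}(m) \neq 1$, which forces $\bar g \Lambda \subset \Sigma'$. A coset $gH$ is determined by the restriction of $\bar g$ to $\Lambda$, so this happens for only finitely many cosets. By Lemma~\ref{lem:Induce}, $M'$ is SQ-universal in $L$, and so is $M$.
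\end{proof}

\section{Proof of the main theorem}

An approximation $p : V(\Gamma) \to X$ of a $B$-set defines an epimorphism
$$\pi : \Gamma A \rtimes B \twoheadrightarrow A \wr_X B,$$
which is the identity on $B$ and sends $A_v$ identically to $A_{p(v)}$. A fibre $\Phi = p^{-1}(x)$ contains no edge, so $\langle \Phi \rangle$ is a free product of copies of $A$. For $w \in \Gamma A$, the $x$-coordinate of $\pi(w)$ is the image of $\rho_\Phi(w)$ under the \emph{folding} $\langle \Phi \rangle \to A$, which is the identity on each factor.

\begin{lemma}\label{lem:Indicable}
Every non-trivial subgroup $P \leq \ker(\pi)$ surjects onto $\ZZ$.
\end{lemma}

\begin{proof}
We show that $P$ surjects onto a non-trivial free group. Let $\Lambda$ be a minimal finite set with $\rho_\Lambda(P) \neq 1$, and pick $v \in \Lambda$.

If $\Lambda = \{v\}$, let $\Phi$ be the fibre containing $v$. Then $\rho_\Phi(P)$ is non-trivial and lies in the kernel of the folding. This kernel is free, since the folding is injective on each factor.

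Otherwise, $\rho_\Lambda(P)$ lies in the kernel of the natural map $\langle \Lambda \rangle \to \langle \Lambda \setminus \{v\} \rangle \times A_v$. If $\Xi$ denotes the link of $v$ in $\Lambda$, this map is injective on both factors of
$$\langle \Lambda \rangle = \langle \Lambda \setminus \{v\} \rangle \ast_{\langle \Xi \rangle} \left( \langle \Xi \rangle \times A_v \right),$$
so its kernel is again free.
\end{proof}

\begin{lemma}\label{lem:Lift}
Let $X$ be a $B$-set with finitely many orbits, $G$ a group of type $\FP$, and $\varphi : G \to A \wr_X B$ a morphism. There exist an approximation $\Gamma$ of $X$ and a morphism $\psi : G \to \Gamma A \rtimes B$ such that $\varphi = \pi \circ \psi$. If point-stabilisers are finitely generated, we can take $V(\Gamma)=X$ and $p = \mathrm{id}$.
\end{lemma}

\begin{proof}
Let $x_1, \ldots, x_r$ represent the orbits. The group $A \wr_X B$ is the quotient of $U := B \ast A_1 \ast \cdots \ast A_r$, where the $A_i$ are copies of $A$, by the relations
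$$[h,A_i]=1 \ \ (h \in B_{x_i}) \quad \text{and} \quad [A_i, bA_jb^{-1}]=1 \ \ (bx_j \neq x_i).$$
Keep the relations of the first kind only for $h$ in a finitely generated subgroup $H_i \leq B_{x_i}$, and those of the second kind only for finitely many triples $(i,j,b)$. The resulting group is $\Gamma A \rtimes B$, where $\Gamma$ is the approximation with vertex-set $\bigsqcup_i B/H_i$ whose edges are the translates of the chosen pairs $\{H_i,bH_j\}$; see \cite[Section~2]{Cor}. Any finitely many elements of the kernel of $U \to A \wr_X B$ die in one of these groups, and we can take $H_i = B_{x_i}$ whenever $B_{x_i}$ is finitely generated.

Write $G=F/N$ with $F$ free of finite rank, and lift $\varphi$ to a morphism $F \to U$. Since $G$ is of type $\FP(R)$, the $RG$-module $R \otimes N^{\mathrm{ab}}$ is generated by the images of finitely many $n_1, \ldots, n_s \in N$. Choose $\Gamma$ so that the composition $\psi : F \to U \to \Gamma A \rtimes B$ kills the $n_i$.

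We have $\psi(N) \leq \ker(\pi)$. If $\psi(N)$ were non-trivial, Lemma~\ref{lem:Indicable} would give an epimorphism $N \to \ZZ$ killing all the $F$-conjugates of the $n_i$. It would induce a non-zero $R$-linear form on $R \otimes N^{\mathrm{ab}}$ vanishing on a spanning set, which is absurd. So $\psi$ descends to $G$.
\end{proof}

From now on, we use the notation of Theorem~\ref{thm:Main}. Set $K := \varphi(G) \cap \bigoplus_X A$ and, for $x \in X$, let $K_x \lhd K$ be the subgroup of the elements with trivial $x$-coordinate. Thus $Y = \{ x \mid K_x \neq K \}$. We have $gK_xg^{-1} = K_{\bar g x}$ for $g \in \varphi(G)$, so $Y$ is $Q$-invariant. It has finitely many $Q$-orbits, because $G$ is finitely generated. For $x \in Y$, the set
$$E(x) := \{ y \in X \mid K_y \subset K_x \}$$
lies in the support of any element of $K \setminus K_x$. So it is a finite $Q_x$-invariant subset of $Y$.

Define the \emph{core} $Z$ of $\varphi$ as the set of the $x \in Y$ such that $K_x$ is minimal for inclusion among the $K_y$, $y \in Y$. It is $Q$-invariant, and it meets every $E(x)$ by finiteness. Hence $\bigcap_{z \in Z} K_z = \bigcap_{x \in Y} K_x = 1$. In other words, the map $\varphi(G) \to A \wr_Z Q$ is injective.

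\begin{prop}\label{prop:Core}
If the core is not of finite type, then $\ker(\varphi)$ is SQ-universal in $G$.
\end{prop}

\begin{proof}
We can replace $B$ with $Q$ and $X$ with $Z$ without changing the kernel. So, for all $x,y \in X$,
\begin{equation}\label{eq:Min}
K_x \neq K, \quad \text{and} \quad K_y \subset K_x \ \Longrightarrow \ K_y=K_x.
\end{equation}
Let $\psi : G \to \Gamma A \rtimes Q$ be given by Lemma~\ref{lem:Lift}, and set
$$L := \psi(G), \quad M := L \cap \ker(\pi), \quad \widetilde K := L \cap \Gamma A, \quad \widetilde K_x := \widetilde K \cap \pi^{-1}(K_x).$$
The group $L$ surjects onto $Q$, we have $\pi(\widetilde K)=K$ and $M = \bigcap_x \widetilde K_x$, and each element of $\widetilde K$ lies in all but finitely many $\widetilde K_x$. As $\ker(\varphi) = \psi^{-1}(M)$, it suffices to prove that $M$ is SQ-universal in $L$.

\medskip
\textbf{Case 1: point-stabilisers are finitely generated.} We take $V(\Gamma)=X$, so that $\widetilde K_x = \widetilde K \cap \ker(\rho_x)$. The group $Q$ has infinitely many orbits on $X \times X$ but finitely many orbits of vertices and edges. So some vertex $v$ has infinitely many non-neighbours. Make the following successive choices:
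\begin{itemize}
\item an element $k_0 \in \widetilde K \setminus \widetilde K_v$, and a finite set $\Sigma_0$ with $k_0 \in \langle \Sigma_0 \rangle$;
\item a non-neighbour $u_1 \notin \Sigma_0$ of $v$, an element $k_1 \in \widetilde K \setminus \widetilde K_{u_1}$, and a finite set $\Sigma_1 \supset \Sigma_0$ with $k_1 \in \langle \Sigma_1 \rangle$;
\item a non-neighbour $u_2 \notin \Sigma_1$ of $v$, and an element $k_2 \in \widetilde K \setminus \widetilde K_{u_2}$.
\end{itemize}
Set $\Lambda := \{v,u_1,u_2\}$, so that $\langle \Lambda \rangle = A_v \ast \langle u_1,u_2 \rangle$.

\begin{claim}
The group $\rho_\Lambda(\widetilde K)$ is non-elementary.
\end{claim}

Write $d_i := \rho_\Lambda(k_i)$ and $U := A_v \ast A_{u_1}$. By construction, $d_0 \in A_v \setminus \{1\}$, $d_1 \in U \setminus A_v$ and $d_2 \notin U$. Let $o$ be the vertex of the Bass--Serre tree fixed by $A_v$. The elements $d_0$ and $d_1d_0d_1^{-1}$ fix the distinct vertices $o$ and $d_1o$, so their product is hyperbolic and its axis passes through $o$. This axis lies in the $U$-invariant subtree formed by the $U$-translates of the base edge. That subtree does not contain $d_2o$, since $d_2 \notin UA_v=U$. So $d_2$ does not preserve the axis, which proves the claim.

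No $\widetilde K_y$ is contained in $\ker(\rho_\Lambda)$. Otherwise we would have $K_y \subset K_v \cap K_{u_1}$, hence $K_v = K_{u_1}$ by \eqref{eq:Min}, whereas $\pi(k_0) \in K_{u_1} \setminus K_v$. By Lemma~\ref{lem:Comm}, $\rho_\Lambda(M)$ is non-elementary, so it contains $\FF$. Since $\rho_y(M)=1$ for every vertex $y$, Proposition~\ref{prop:Brunn} shows that $M$ is SQ-universal in $L$.

\medskip
\textbf{Case 2: some stabiliser $Q_x$ is not finitely generated.} The group $Q_x$ acts transitively on the fibre $\Phi := p^{-1}(x)$ with finitely generated stabilisers, so $\Phi$ is infinite. Set $H := \{ g \in L \mid \bar g \in Q_x \}$ and consider the morphism
$$\rho : H \to \langle \Phi \rangle \rtimes Q_x, \quad wq \mapsto \rho_\Phi(w)q.$$
Its image $P$ surjects onto $Q_x$. Let $\theta : H \to A$ be the morphism sending $g$ to the $x$-coordinate of $\pi(g)$. Note that $\ker(\rho) \leq \ker(\theta)$ and $\widetilde K \cap \ker(\theta) = \widetilde K_x$. In particular, $\rho(\widetilde K) \neq 1$.

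\begin{claim}\label{claim:NonEl}
Every non-trivial subgroup of $\langle \Phi \rangle$ normalised by $P$ is non-elementary.
\end{claim}

The union of the essential supports of its elements is non-empty and $Q_x$-invariant, so it is the infinite set $\Phi$. Therefore the subgroup is neither conjugate into a factor nor virtually cyclic.

\begin{claim}\label{claim:FG}
The group $\theta(H)$ is finitely generated.
\end{claim}

For $g \in L$ and $y \in X$, let $\alpha(g,y) \in A$ be the coordinate of $\pi(g)$ at $\bar g y$. We have $\alpha(gh,y) = \alpha(g,\bar h y)\alpha(h,y)$, and $\theta = \alpha(\cdot,x)$ on $H$. Fix a finite generating set of $L$ and consider the Schreier graph of the orbit of $x$. Give the edge from $y$ to $\bar s y$ the weight $\alpha(s,y)$. Only finitely many edges have a non-trivial weight.

Choose a spanning tree, and let $t_y \in L$ be the element read along the path from $x$ to $y$ in this tree. Then $\alpha(t_y,x)$ is a product of weights of distinct edges, or of their inverses, so it takes only finitely many values as $y$ varies. The group $H$ is generated by the elements $t_{\bar s y}^{-1}st_y$. Their images under $\theta$ are the elements $\alpha(t_{\bar s y},x)^{-1}\alpha(s,y)\alpha(t_y,x)$, and there are finitely many of these. The claim is proved.

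\begin{claim}\label{claim:Fold}
No $\widetilde K_y$ is contained in $\ker(\rho)$.
\end{claim}

If $K_y \not\subset K_x$, then $\theta$, and a fortiori $\rho$, is non-trivial on $\widetilde K_y$. By \eqref{eq:Min}, it remains to treat $y=x$. Let $J \lhd Q_x$ be the projection of $\ker(\theta)$. By Claim~\ref{claim:FG}, $Q_x/J$ is finitely generated. If some $v \in \Phi$ had a finite $J$-orbit, then $J$ would lie in a subgroup of $Q_x$ generated by $Q_v$ and finitely many other elements, and $Q_x$ would be finitely generated. So all the $J$-orbits in $\Phi$ are infinite.

Pick $k \in \widetilde K$ with $\rho(k) \neq 1$. There is some $g \in \ker(\theta)$ such that $\bar g$ does not preserve the finite non-empty set $\esupp(\rho(k))$. Then $\rho(gkg^{-1}) \neq \rho(k)$, so $[g,k]$ belongs to $\widetilde K_x$ and not to $\ker(\rho)$. This proves the claim.

By Claims~\ref{claim:NonEl} and~\ref{claim:Fold} and Lemma~\ref{lem:Comm}, the group $D := \rho(M)$ is non-elementary. Consider its normal subgroups $D \cap \ker(\rho_v)$, $v \in \Phi$. Each element of $D$ lies in all but finitely many of them, and $P$ permutes them transitively, so they are all non-trivial. By Lemma~\ref{lem:Comm} again, their intersection $D' \lhd P$ contains $\FF$. Proposition~\ref{prop:Brunn}, applied to the edgeless graph $\Phi$, shows that $D'$ is SQ-universal in $P$. Hence so is $D$.

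Finally, for $m \in M$ and $g \in L$, the element $\rho(g^{-1}mg)$ is non-trivial only if $m$ has a non-trivial retraction onto the fibre over $\bar g x$. For a given $m$, this happens for finitely many points $\bar g x$, i.e.\ for finitely many cosets $gH$. By Lemma~\ref{lem:Induce}, $M$ is SQ-universal in $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Item (i) follows from Proposition~\ref{prop:Core}, by taking $Z$ to be the core.

For item (ii), assume that $G$ is not SQ-universal. Let $Y_1,Y_2$ be two $Q$-orbits in $Y$, possibly equal, and consider the morphism $G \to A \wr_{Y_1 \cup Y_2} Q$ obtained by erasing the other coordinates. Its core is a non-empty invariant subset of $Y_1 \cup Y_2$, and it is of finite type by Proposition~\ref{prop:Core}. Taking $Y_1=Y_2$, we see that every orbit in $Y$ is of finite type.

It remains to show that $Q$ has finitely many orbits on $Y_1 \times Y_2$. This is clear if the core is $Y_1 \cup Y_2$. Otherwise, up to exchanging the indices, the core is $Y_1$, and there exist $y_1 \in Y_1$ and $y_2 \in Y_2$ with $y_1 \in E(y_2)$. As $E(y_2)$ is finite and $Q_{y_2}$-invariant, $Q_{y_1} \cap Q_{y_2}$ has finite index in $Q_{y_2}$. The latter group has finitely many orbits on $Y_2$, so the same is true of $Q_{y_1}$. Thus $Y$ is of finite type.

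For item (iii), the map $\varphi(G) \to A \wr_Y Q$ is injective, so we may assume that $B=Q$ and $X=Y$. Let $\psi : G \to \Gamma A \rtimes Q$ be given by Lemma~\ref{lem:Lift}, and set $L := \psi(G)$ and $\widetilde K := L \cap \Gamma A$. We claim that $L$ is acylindrically hyperbolic.

The union of the essential supports of the elements of $\widetilde K$ is $Q$-invariant. It meets every fibre of $p$, since $K_x \neq K$ for all $x \in Y$. As $p$ is bijective on orbits, this union is $V(\Gamma)$. Let $\Lambda$ be a finite set of vertices given by the definition of sparseness. Then some finitely generated subgroup $F \leq \widetilde K$ satisfies $\esupp(F) \supset \Lambda$. Like $\Lambda$, the set $\esupp(F)$ has at least two vertices, has finite pointwise stabiliser, and is not contained in a join. By Theorem~\ref{thm:MO} and Proposition~\ref{prop:Acyl}, $L$ is acylindrically hyperbolic or virtually cyclic.

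The set $Y$ is infinite, for otherwise the complete graph on $Y$ would be an approximation, contradicting sparseness. So $K = \pi(\widetilde K)$ is not finitely generated, and $L$ is not virtually cyclic.
\end{proof}

\section{Optimality and cubical actions}

We shall use the following fact \cite[Sections~6 and~7]{Osin}. In an acylindrically hyperbolic group, every infinite normal subgroup is acylindrically hyperbolic and contains an element of infinite order whose centraliser in the ambient group is virtually cyclic.

\begin{proof}[Proof of Proposition~\ref{prop:Sharp}]
One implication is Theorem~\ref{thm:Main}(iii). Conversely, let $\Gamma$ be an approximation of $X$. The group $\Gamma A \rtimes B$ is finitely presented, so $\pi$ factors through an acylindrically hyperbolic quotient $\overline{G}$. For a set of vertices $\Lambda$, let $W_\Lambda$ be the image of $\langle \Lambda \rangle$ in $\overline{G}$. It surjects onto $\bigoplus_{p(\Lambda)} A$, so it is not finitely generated if $p(\Lambda)$ is infinite. In particular, the normal subgroup $W := W_{V(\Gamma)}$ is infinite, hence acylindrically hyperbolic.

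We first show that the complement graph of $\Gamma$ is connected. Its components are unions of fibres, so they define a $B$-invariant partition of $X$. Because all the orbits are infinite, either all the parts are infinite or there are infinitely many parts. So, if there were several components, $\Gamma$ would be the join of two sets $V_1,V_2$ with $p(V_1)$ and $p(V_2)$ infinite. Then $W_{V_1}$ would be an infinite normal subgroup of $W$ centralised by the infinitely generated group $W_{V_2}$, which is impossible.

Now let $w \in W$ be an element of infinite order whose centraliser $C$ in $\overline{G}$ is virtually cyclic, and let $\Sigma$ be a finite set with $w \in W_\Sigma$. The pointwise stabiliser of $\Sigma$ in $B$ embeds in $C$ and meets $\langle w \rangle$ trivially, so it is finite. If $\Xi$ denotes the set of the common neighbours of $\Sigma$, then $W_\Xi \leq C$, so $p(\Xi)$ is finite.

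Add to $\Sigma$ one vertex from each fibre meeting $\Xi$. As fibres contain no edge, the new set has no common neighbour. Enlarge it again to a finite set that has at least two vertices and is connected in the complement graph. The resulting set has finite pointwise stabiliser and is not contained in a join.
\end{proof}

The next example shows that SQ-universality cannot be improved to largeness, or to the existence of an acylindrically hyperbolic quotient, in Theorem~\ref{thm:Main}(ii).

\begin{ex}\label{ex:T}
Let Thompson's simple group $T$ act on the set $\mathcal{D}$ of dyadic points of the circle. This action is $2$-transitive and of finite type, so $G := \FF \wr_{\mathcal{D}} T$ is finitely presented \cite{Cor}. It surjects onto
$$(\ZZ \wr \ZZ) \wr_{\mathcal{D}} T = \ZZ \wr_X B, \quad \text{where } X := \ZZ \times \mathcal{D} \text{ and } B := \ZZ \wr_{\mathcal{D}} T.$$
Here $B$ is finitely presented, and it is transitive on $X$ with infinitely many orbits on $X \times X$. So $G$ is SQ-universal.

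In a quotient of $G$ where $T$ does not embed, $T$ dies, so the copies of $\FF$ coincide and commute. Such a quotient is abelian. In particular, all the finite quotients of $G$ are abelian, and $G$ is not large. In an acylindrically hyperbolic quotient, $T$ would embed. Every element of $\bigoplus_{\mathcal{D}} \FF$ commutes with a copy of $\ZZ^2$ in $T$, so the image of $\bigoplus_{\mathcal{D}} \FF$ would be finite. The quotient would be finite-by-simple, which an acylindrically hyperbolic group is not.
\end{ex}

One cannot take $Z=Y$ in Theorem~\ref{thm:Main}(i), which is why items (i) and (ii) are stated separately.

\begin{ex}
Let $B=\ZZ$ act on $X = \ZZ \sqcup \{\infty\}$, and take $A=\FF$, so that $A \wr_X B = (A \wr \ZZ) \times A$. Define $\varphi$ on $G=\FF$ by an epimorphism onto $\ZZ \wr \ZZ \leq A \wr \ZZ$ on the first factor and by the identity on the second. Then $Y=X$ is not of finite type, although $\varphi$ is injective. The core is $\{\infty\}$.
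\end{ex}

\begin{proof}[Proof of Proposition~\ref{prop:Cube}]
The argument is that of \cite{GT}, with Lemma~\ref{lem:Lift} as its starting point. We get a morphism $\psi : G \to \Gamma A \rtimes B$, where $\Gamma$ is a graph of bounded degree with vertex-set $B$. The group $\Gamma A \rtimes B$ acts on the Davis complex of $\Gamma A$, a finite-dimensional CAT(0) cube complex \cite{Dav}. Its vertices are the cosets $w \langle \Xi \rangle$ with $\Xi$ a possibly empty complete subgraph, and its cubes are the intervals for inclusion.

If $\psi(G)$ had bounded orbits, it would stabilise a cube, and so fix the largest vertex of this cube. Up to conjugacy, we would have $\psi(G) \leq \langle \Xi \rangle \rtimes \mathrm{stab}_B(\Xi)$. Then $\varphi(G)$ would lie in $B$ if $\Xi$ is empty, and would have a finite projection on $B$ otherwise. Both possibilities are excluded.

Every hyperplane is a translate of the hyperplane dual to an edge $\{1\} \subset A_v$. The edges parallel to this one are the $w\langle \Xi \rangle \subset w \langle \Xi \cup \{v\} \rangle$ with $\Xi \subset \mathrm{link}(v)$ and $w \in \langle \mathrm{link}(v) \rangle$. As $B$ acts freely on the vertices of $\Gamma$, the stabiliser of this hyperplane is $\langle \mathrm{link}(v) \rangle$. Its image under $\pi$ is a finite power of $A$. The stabiliser itself need not be one, because the link need not be complete.
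\end{proof}

Our arguments use the splitting of $A \wr_X B$ as a semidirect product, and they say nothing about the non-split analogues introduced in \cite{CIOS}. We do not know the answer to the following question.

\begin{question}
Let $W$ be a wreath-like product of a non-trivial group $A$ and an infinite group $B$, i.e.\ an extension of $\bigoplus_B A$ by $B$ in which $B$ permutes the summands by left multiplication. Is every finitely presented cover of $W$ SQ-universal?
\end{question}

\end{document}
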